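\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Defi}{Definition}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\diamond$\medskip}

\def\C{\mathbf C}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\Hom{\mathrm{Hom}}
\newcommand{\la}[1]{\langle v,#1\rangle}

\title{Toric embedded resolutions of quasi-ordinary hypersurfaces\\
from clusters of roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\bf Abstract.}
We give a short proof of the theorem of Gonz\'alez P\'erez that a reduced
toric quasi-ordinary hypersurface has an embedded resolution by toric
morphisms determined by its characteristic monomials. Over one Galois covering
of the base the hypersurface is a union of sections, which we separate by
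blowing up their intersections. The mean of the sections through a point is
fixed by the stabilizer of that point, and this makes the quotient of each
blowing up toric. For an irreducible germ the same charts yield his two other
theorems: the resolution by one toric morphism after re-embedding, and the
comparison of the two resolutions.
\end{quote}

\section*{Introduction}

A Weierstrass polynomial $f\in\C\{X_1,\dots,X_d\}[Y]$ whose discriminant is a
monomial times a unit is called {\it quasi-ordinary}, and so is the
hypersurface germ $S$ that it defines. The roots of $f$ are fractional power
series, and any two of them differ by a unit times a {\it characteristic
monomial}. Lipman asked whether these monomials determine a procedure of
embedded resolution of $S$ (\cite{Li}, Problem 5.1).

Ban and McEwan treated irreducible surfaces in \cite{BM}. Villamayor solved the
general problem in \cite{V}. He splits $f$ on an abelian covering, resolves the
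resulting union of smooth hypersurfaces equivariantly, and takes the quotient.
His resolution may modify smooth points of $S$. Gonz\'alez P\'erez obtained a
more precise answer (\cite{GP2}, Theorem 1), which is valid also when the base
$\C^d$ is replaced by a normal toric germ. A sequence of toric morphisms, read
from the characteristic monomials, normalizes $S$ inside a toroidal variety.
Any toric resolution of that variety then gives an embedded resolution of $S$
which preserves its smooth locus. For irreducible $S$ he showed moreover,
extending work of Goldin and Teissier \cite{GT} on plane branches, that one
toric morphism is enough after a re-embedding, and that this morphism restricts
to the previous one (\cite{GP2}, Theorems 2 and 3). The later account \cite{GV}
follows his construction, and we know of no other proof of the first theorem.
The re-embedding is studied further, through its equations, in \cite{MS}.

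In this paper we reprove the three theorems in their original generality. We
use the Jung-Abhyankar theorem and standard toric and toroidal geometry, and no
result of \cite{GP2}.

The main result is Theorem \ref{main}. Its proof in \cite{GP2} is an induction
on equations. One constructs a good coordinate by a case analysis of the orders
of coincidence and applies the morphism given by the Newton polyhedron. One
then shows that the strict transform is defined by new quasi-ordinary
polynomials over new bases, and computes their characteristic monomials. This
relies on the characterization of quasi-ordinary branches by their exponents,
on a separate computation of the normalization, and on arguments developed for
non normal toric varieties.

Here we keep the same covering and the same roots throughout, and none of this
is needed. The roots form a tree of {\it clusters}. A cluster $C$ has a
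{\it centre} $a_C$ fixed by its stabilizer, obtained by averaging. In the
coordinates $(X,Y-a_C)$ the stabilizer acts as a subgroup of the torus, so
taking the quotient only changes a lattice. The inductive step becomes a
translation of one coordinate (Proposition \ref{step}).

For the other two theorems we write each semi-root as a product of linear
factors, and we read in the same charts that it is a monomial times a unit.
This replaces the expansions in semi-roots, the graded rings, the equations of
the re-embedded germ and the use of Zariski's Main Theorem in \cite{GP2}.

The statements, the cones and the way they are glued are due to Gonz\'alez
P\'erez, whose inductive step also passes through a cyclic covering. Working
equivariantly on a splitting covering is Villamayor's idea. Sections of a
family of curves are separated in a similar way by Bogomolov and Pantev
\cite{BP} and by Abramovich and de Jong \cite{AJ}. The latter observe that the
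group acts toroidally once an invariant local section is added to the boundary;
our centres are such sections. The tree goes back to Kuo and Lu \cite{KL}, and
its quasi-ordinary version and Galois quotient are studied by Garc\'{\i}a
Barroso and Gwo\'zdziewicz \cite{GG}. The language of clusters and centres
comes from the arithmetic of hyperelliptic curves \cite{DDMM,FN}. Embedding a
known resolution in a toric variety, as we do for Theorem \ref{compare}, is the
approach of Tevelev \cite{Te} and, for curves, of \cite{FGM}.

\section{Toric varieties and toroidal embeddings}

We work with complex analytic spaces. A modification of a germ is regarded as a
germ along its {\it exceptional fibre}, the fibre over the origin. We write
$\phi\sim\psi$ when $\phi$ is $\psi$ times a unit.

If $L$ is a lattice and $\sigma\subset\Hom(L,\R)$ is a strictly convex rational
cone, we put $Z_{\sigma,L}=\mathrm{Spec}\,\C[\sigma^\vee\cap L]$, and we denote
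its characters by $\chi^l$, $l\in L$. The variety of a fan $\Sigma$ is
$Z_{\Sigma,L}$, and its {\it boundary} is the complement of the torus. If
$\sigma$ has full dimension, the germ of $Z_{\sigma,L}$ at its fixed point $o$
is the {\it toric germ} of $(\sigma,L)$. We use two standard facts.

\medskip\noindent
(A) Let $L\subset\tilde L$ have finite index. The group
$\Hom(\tilde L/L,\C^*)$ acts on $Z_{\Sigma,\tilde L}$ by
$\chi^l\mapsto h(l)\chi^l$, and the quotient is $Z_{\Sigma,L}$.

\medskip\noindent
(B) A {\it toroidal embedding} (without self-intersection) is a normal space
with a boundary divisor whose components are normal, the pair being locally
isomorphic to a toric variety with its boundary. It has a conic complex with
integral structure, obtained by gluing the cones of the local models. A
subdivision of the complex defines a {\it toroidal modification}, which is the
corresponding toric modification in each local model and has the subdivision as
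its complex (\cite{KKMS}, Chapter II). A {\it resolution} of the complex is a
regular subdivision which keeps all the regular cones. Resolutions exist, by
the star subdivisions of \cite{CLS}, Theorem 11.1.9. The modification defined
by a resolution is an isomorphism over the smooth locus, and its source is
smooth, with a simple normal crossing boundary.

\begin{Defi}
Let $\pi:Z\to V$ be a modification whose source is a toroidal embedding. It is
a partial embedded resolution of $S\subset V$ if its composition with the
modification given by any resolution of the complex of $Z$ is an embedded
resolution of $S$. This means that the strict transform of $S$ is smooth, is
transversal to the strata of the exceptional locus, and maps isomorphically to
$S$ over the smooth locus of $S$.
\end{Defi}

\section{The roots of a toric quasi-ordinary polynomial}

Let $B$ be the toric germ of a pair $(\rho,M)$ of dimension $d$, with
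characters $X^m$ and local ring $A=\C\{\rho^\vee\cap M\}$. The classical case
is $B=(\C^d,0)$. We write $\lambda\le\lambda'$ if
$\lambda'-\lambda\in\rho^\vee$. Let $f\in A[Y]$ be monic, with
$f(o,Y)=Y^{\deg f}$ and with discriminant a monomial times a unit. It defines a
reduced {\it toric quasi-ordinary hypersurface} $S\subset B\times\C$.

By the Jung-Abhyankar theorem (\cite{Ab}, and \cite{GP1} for a toric base)
there is a lattice $\tilde M=\frac1N M$ such that the set $\cR$ of roots of $f$
lies in $\tilde A=\C\{\rho^\vee\cap\tilde M\}$, hence in its maximal ideal
$\mathfrak m$. For distinct $a,b\in\cR$ we have
\[
a-b\sim X^{\lambda(a,b)},
\]
because $a-b$ divides the discriminant and Newton polyhedra add under
multiplication. Let $\tilde B$ be the toric germ of $(\rho,\tilde M)$ and
$G=\Hom(\tilde M/M,\C^*)$, so that $B=\tilde B/G$. The irreducible factors of
$f$ correspond to the $G$-orbits in $\cR$.

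The {\it characteristic exponents} of a factor are the $\lambda(a,b)$ with $a$
and $b$ in its orbit. The {\it order of coincidence} of two factors is the
largest $\lambda(a,b)$ with $a$ in one orbit and $b$ in the other. Together
these data constitute the {\it Eggers-Wall tree} of $f$. As in \cite{GP2},
depending only on the characteristic monomials means depending only on these
data.

\subsection{The tree of clusters}

\begin{Lem}
Let $C\subset\cR$ have at least two elements. The exponents $\lambda(a,b)$, for
$a\neq b$ in $C$, have a least element $\lambda_C$.
\end{Lem}
\begin{proof}
Let $\lambda=\lambda(a,b)$ be a minimal one, and let $c\in C$. The coefficients
of $X^\lambda$ in $a$ and $b$ differ, so $X^\lambda$ appears in $c-a$ or in
$c-b$, say in $c-a$. Then $\lambda(a,c)\le\lambda$, and equality holds by
minimality. Hence all elements of $C$ are congruent modulo $X^\lambda$.
\end{proof}

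Sort the elements of $C$ by their coefficient of $X^{\lambda_C}$. This splits
$C$ into at least two subsets, its {\it children}. The {\it clusters} are
$\cR$, its children, their children, and so on. They form a rooted tree $\cT$
whose leaves are the singletons. The other clusters are called {\it proper}.
Put $\mu_\cR=0$, and $\mu_{C'}=\lambda_C$ if $C'$ is a child of $C$. Then
$\mu_C<\lambda_C$ for every proper cluster.

The group $G$ acts on $\cT$. Let $G_C$ be the stabilizer of $C$, and let $M_C$
be the lattice of exponents of the monomials fixed by $G_C$. Thus
$G_C=\Hom(\tilde M/M_C,\C^*)$, and $B_C:=\tilde B/G_C$ is the toric germ of
$(\rho,M_C)$. Call a child of $C$ {\it central} if its coefficient of
$X^{\lambda_C}$ is zero and $\lambda_C\notin M_C$. The cluster $\cR$ counts as
non central. An element $h\in G_C$ multiplies the coefficient of
$X^{\lambda_C}$ by $h(\lambda_C)$. Hence, for a child $C'$ of $C$,
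\begin{equation}\label{lattice}
M_{C'}=M_C\ \mbox{ if $C'$ is central},\qquad
M_{C'}=M_C+\Z\lambda_C\ \mbox{ otherwise.}
\end{equation}

\begin{Lem}\label{EW}
The tree $\cT/G$, the labels $\lambda_C$ and the lattices $M_C$ depend only on
the characteristic monomials.
\end{Lem}
\begin{proof}
We have $\lambda(a,b)=\lambda_C$ for the smallest cluster $C$ containing $a$
and $b$. So the leaves of $\cT/G$ are the factors of $f$, and the paths leading
to two factors separate at their order of coincidence. Let $C'$ be a child of
$C$ and $a\in C'$. Then $\lambda_C$ is a characteristic exponent of the factor
of $a$ if and only if $C\setminus C'$ contains a conjugate of $a$, that is, if
and only if $G_{C'}\ne G_C$. This holds whenever $\cT/G$ does not branch at
$C$, since $G_C$ is then transitive on the children. Hence the labels on the
path leading to a factor are exactly its characteristic exponents and its
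orders of coincidence, in increasing order. By (\ref{lattice}), $M_C$ is
generated by $M$ and the characteristic exponents met before $C$.
\end{proof}

\subsection{Definition of the centres}

\begin{Defi}
A system of centres assigns to each cluster $C$ an element $a_C\in\tilde A$, in
such a way that $a_{hC}=ha_C$ for $h\in G$ and
\begin{enumerate}
\item[\rm(i)] $a_C=a$ if $C=\{a\}$;
\item[\rm(ii)] $a_C=a_{C'}$ if $C'$ is a central child of $C$;
\item[\rm(iii)] $a-a_C\sim X^{\lambda_C}$ if $a$ lies in a non central child of
$C$.
\end{enumerate}
\end{Defi}

In particular $G_C$ fixes $a_C$. A proper cluster has at most one central
child, so (iii) shows that $a_C$ is congruent modulo $X^{\lambda_C}$ to the
elements of $C$. For every cluster we therefore have
\begin{equation}\label{near}
a-a_C\in X^{\mu_C}\,\mathfrak m\qquad(a\in C).
\end{equation}

\begin{Lem}
There exists a system of centres.
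\end{Lem}
\begin{proof}
We use induction on the size of $C$, starting from (i). It suffices to find a
$G_C$-invariant $a_C$ for one cluster in each orbit. If $C$ has a central child
$C'$, put $a_C=a_{C'}$. It is fixed by $G_{C'}=G_C$, and (iii) follows from
(\ref{near}) for $C'$.

Otherwise let $\bar a$ be the mean of the elements of $C$. It is fixed by $G_C$
and congruent to each of them modulo $X^{\lambda_C}$. If $\lambda_C\notin M_C$,
invariance forces its coefficient of $X^{\lambda_C}$ to be zero, which is the
coefficient of no child, and we take $a_C=\bar a$. If $\lambda_C\in M_C$ we
take $a_C=\bar a+cX^{\lambda_C}$, with $c\in\C$ generic.
\end{proof}

\section{The embedded resolution of the hypersurface}

We fix a system of centres. We attach a toric morphism to each proper cluster,
and then we compose these morphisms.

\subsection{The toric morphism of a cluster}

For a cluster $C$, let $\tilde U_C$ be the germ of $\tilde B\times\C$ at
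$(o,0)$, with last coordinate
\[
y_C=(Y-a_C)/X^{\mu_C}.
\]
We regard it as the toric germ with characters $X^m(Y-a_C)^k$, for
$(m,k)\in\tilde M\oplus\Z$, and with cone
\[
\tau_C=\{(v,r):\ v\in\rho,\ r\ge\la{\mu_C}\}.
\]
The face $r=\la{\mu_C}$ is the {\it bottom} of $\tau_C$. The group $G_C$ acts
on $\tilde U_C$, fixing $Y$. Since it also fixes $Y-a_C$, the action is of the
type (A). Thus
\[
U_C:=\tilde U_C/G_C\ \mbox{ is the toric germ of }(\tau_C,\,M_C\oplus\Z).
\]
The image $D_C\cong B_C$ of $\{y_C=0\}$ is the boundary component given by the
ray through $(0,1)$. If $C$ is not central then $\mu_C\in M_C$ by
(\ref{lattice}), so $U_C$ is the product $B_C\times\C$, with coordinate $y_C$.

Each $a\in C$ defines a section $y_C=(a-a_C)/X^{\mu_C}$ of
$\tilde U_C\to\tilde B$, which passes through the origin by (\ref{near}). Let
$S_C\subset U_C$ be the image of the union of these sections. We have
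$(U_\cR,S_\cR)=(B\times\C,S)$, and $S_C=D_C$ if $C$ is a leaf.

If $C$ is proper, the hyperplane $r=\la{\lambda_C}$ cuts $\tau_C$ into two
cones
\[
\sigma_C^-=\tau_C\cap\{r\le\la{\lambda_C}\},\qquad
\sigma_C^+=\tau_C\cap\{r\ge\la{\lambda_C}\},
\]
with a common face $\rho_C$. Let $\beta_C:U'_C\to U_C$ be the associated toric
modification. Its exceptional fibre $E_C$ is a projective line, the closure of
the orbit of $\rho_C$.

\begin{Pro}\label{step}
The strict transform of $S_C$ by $\beta_C$ meets $E_C$ in one point $p_{C'}$
for each $G_C$-orbit of children $C'$ of $C$. The germ at $p_{C'}$ of the pair
formed by $U'_C$ and this strict transform is $(U_{C'},S_{C'})$. Moreover:
\begin{enumerate}
\item If $C'$ is central, $p_{C'}$ is the fixed point of
$\sigma_C^+=\tau_{C'}$, and the boundaries of $U'_C$ and $U_{C'}$ agree.
\item Otherwise $p_{C'}$ lies in the orbit of $\rho_C$, and the boundary of
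$U_{C'}$ is that of $U'_C$ together with $D_{C'}$.
\end{enumerate}
\end{Pro}
\begin{proof}
Let $\tilde U'_C\to\tilde U_C$ be given by the same subdivision, so that
$U'_C=\tilde U'_C/G_C$ by (A). The chart of $\sigma_C^+$ in $\tilde U'_C$ is
$\tilde B\times\C$, with coordinate $t=(Y-a_C)/X^{\lambda_C}$. For a child $C'$
we have
\[
y_{C'}=t-u_{C'},\qquad\mbox{where }
u_{C'}=(a_{C'}-a_C)/X^{\lambda_C}\in\tilde A .
\]
Hence the germ of this chart at the point $(o,u_{C'}(o))$ is $\tilde U_{C'}$.

The section of $a\in C'$ lifts to $t=(a-a_C)/X^{\lambda_C}$, which is the
section of $a$ in $\tilde U_{C'}$. Its value at $o$ is the coefficient of
$X^{\lambda_C}$ in $a-a_C$, so distinct children give distinct points. The
stabilizer of the point of $C'$ is therefore $G_{C'}$, and the germ of the
quotient at its image is $\tilde U_{C'}/G_{C'}=U_{C'}$.

Finally, the boundary of the chart consists of $\{t=0\}$ and the inverse image
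of the boundary of $\tilde B$. We have $u_{C'}=0$ if $C'$ is central, by (ii),
and $u_{C'}(o)\ne0$ otherwise, by (iii).
\end{proof}

\subsection{The composition of the toric morphisms}

We construct a sequence of toroidal embeddings over $B\times\C$, beginning with
$U_\cR$, which have the following property.
\begin{itemize}
\item[$(*)$] The strict transform of $S$ meets the exceptional fibre in
finitely many points. At each of them the ambient germ, with its boundary, is
some $U_C$, and the strict transform is $S_C$.
\end{itemize}

Suppose that one of these clusters $C$ is proper. The divisor $D_C$ meets the
exceptional fibre in a single point, so its ray lies in no maximal cone of the
complex other than $\tau_C$. The faces of $\tau_C$ which do not contain this
ray lie in the bottom, which is not cut. Cutting $\tau_C$ is thus a subdivision
of the whole complex. Its toroidal modification is $\beta_C$, extended by the
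identity outside $D_C$.

After this modification we add to the boundary the divisor $D_{C'}$ at each
point $p_{C'}$ with $C'$ non central. This divisor is normal, and it is closed
because it is finite over $B$. By Proposition \ref{step} we obtain a toroidal
embedding which satisfies $(*)$. The complex acquires the cone $\tau_{C'}$,
with its bottom glued to $\rho_C$ by the identity in the coordinates $(v,r)$.

After one step for each orbit of proper clusters, only leaves remain. Let
$\pi:Z\to B\times\C$ be the resulting modification and $\Theta$ the complex of
$Z$. The maximal cones of $\Theta$, with lattices $M_C\oplus\Z$ and with $C$
running through $\cT/G$, are
\[
\sigma_C^-\ \ (C\mbox{ proper}),\qquad
\sigma_C^+\ \ (C\mbox{ proper, without central child}),\qquad
\tau_C\ \ (C\mbox{ a leaf}).
\]

\begin{The}\label{main}
Let $S\subset B\times\C$ be a reduced toric quasi-ordinary hypersurface. The
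composition $\pi$ of the toroidal modifications $\beta_C$ is a partial embedded
resolution of $S$. Its restriction to the strict transform $S'$ is the
normalization of $S$. The morphism $\pi$ does not depend on the centres, and
the complexes and subdivisions which define it depend only on the
characteristic monomials.
\end{The}
\begin{proof}
By $(*)$, $S'$ is the disjoint union of the normal germs $D_C\cong B_C$, one
for each orbit of leaves $C=\{a\}$. The germ $D_C$ maps finitely onto the
component of $S$ with root $a$. Both have degree $[G:G_C]$ over $B$, so this
map is bimeromorphic. Hence $S'\to S$ is the normalization.

Next we show that $Z$ is smooth at any point $x\in D_C$ lying over a smooth
point of $S$. The normalization $D_C$ is smooth at $x$, so it suffices to see
that $Z$ is isomorphic to $B_C\times\C$ near $x$. We know this if $C=\{a\}$ is
not central. If it is central, take another root $b$ in the parent cluster. It
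is not conjugate to $a$, since an element of $G$ sending $a$ to $b$ would
stabilize the parent, and would then fix $a$ by (\ref{lattice}). Only one
component of $S$ passes through $\pi(x)$, so $a-b\sim X^{\mu_C}$ does not
vanish above $x$. We may then replace $y_C$ by the invariant coordinate $Y-a$,
which gives the product.

Let $Z^\sharp\to Z$ be given by a resolution of $\Theta$. By (B) it is an
isomorphism near each such point $x$, so the strict transform $S^\sharp$ maps
isomorphically to $S$ over the smooth locus. Moreover $S^\sharp$ is a disjoint
union of components of the simple normal crossing boundary of $Z^\sharp$. It is
therefore smooth and transversal to all intersections of the other components.
These components contain the exceptional locus, since nothing is modified over
the torus of $B$. Thus $\pi$ is a partial embedded resolution.

Another choice of $a_C$ adds an element of $\mathfrak m$ to $y_C$, so it gives
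the same germ $\tilde U_C$. The map $\tilde U'_C\to\tilde U_C$ is the
normalized blowing up of the ideal $(y_C,X^{\lambda_C-\mu_C})$, which is
generated by the functions $(Y-a)/X^{\mu_C}$, $a\in C$. So $\pi$ does not
depend on the centres. The last assertion follows from Lemma \ref{EW}.
\end{proof}

\begin{Rem}
The morphism $\pi$ and the complex $\Theta$ are those of \cite{GP2}, where the
steps are grouped differently.
\end{Rem}

Indeed, let $C_1$ be a non central proper cluster, and let
$C_1\supset C_2\supset\cdots$ be the chain of its successive central children.
These clusters have the same centre and the same lattice, so the $\beta_{C_i}$
compose to one toric modification of $B_{C_1}\times\C$. If $C_i$ is the last
member of the chain containing $a$, then $a-a_{C_1}\sim X^{\lambda_{C_i}}$, or
$a=a_{C_1}$ if $C_i$ is a leaf. The modification is therefore given by the dual
Newton diagram of the equation of $S_{C_1}$. Moreover $\lambda_{C_i}$ is the
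first label on the path from $C_1$ to $a$ which lies in $M_{C_1}$ or is a
characteristic exponent of the factor of $a$, and there is no such label if
$C_i$ is a leaf. This says that $y_{C_1}$ is a good coordinate in the sense of
\cite{GP2}.

As in \cite{GP2}, one may also leave out of the boundary the divisors $D_C$ of
non central leaves. Since $U_C=B_C\times\C$, a resolution of the smaller
complex extends, by taking products with a ray, to a resolution of $\Theta$
which defines the same modification.

\section{Resolution by a single toric morphism}

From now on $f$ is irreducible, of degree greater than one. Fix a root $\zeta$,
and let $\cR=C_1\supset\dots\supset C_{g+1}=\{\zeta\}$ be the clusters
containing it. We write $\lambda_j,a_j,G_j,U_j,\sigma_j^\pm,\rho_j,E_j,p_j$ for
the objects attached to $C_j$, and we put $\lambda_0=0$. The group $G_j$ is
transitive on $C_j$, so there are no central clusters. The characteristic
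exponents are $\lambda_1<\dots<\lambda_g$, and the lattice of $C_{j+1}$ is
$M_j:=M+\Z\lambda_1+\dots+\Z\lambda_j$. Put
\[
n_j=[M_j:M_{j-1}]=[G_j:G_{j+1}],\qquad
\gamma_j=\lambda_j+\sum_{k<j}(n_k-1)\,n_{k+1}\cdots n_{j-1}\,\lambda_k .
\]
With $n_0=1$ and $\gamma_0=0$ we have
\begin{equation}\label{gamma}
M_j=M_{j-1}+\Z\gamma_j,\qquad
\gamma_j-n_{j-1}\gamma_{j-1}=\lambda_j-\lambda_{j-1}>0 .
\end{equation}

\subsection{The semi-roots}

For $1\le j\le g$ let
\[
q_j=\prod_{h\in G/G_j}(Y-ha_j)\in A[Y].
\]
Every system of {\it semi-roots} of $f$ is of this form (they are numbered from
$0$ in \cite{GP2}). Indeed, the $j$-th semi-root is irreducible of degree
$n_1\cdots n_{j-1}=[G:G_j]$, and for $\tilde M$ large enough it has a root
$a\in\tilde A$ with $\zeta-a\sim X^{\lambda_j}$. The roots of $f$ congruent to
$a$ modulo $X^{\lambda_j}$ are those of $C_j$. So the stabilizer of $a$ lies in
$G_j$, and it equals $G_j$ because it has the same index. As $G_j$ is
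transitive on $C_j$, condition (iii) holds and we may take $a_j=a$.

If $k<i$ and $h\in G_k\setminus G_{k+1}$, then
\begin{equation}\label{diff}
\zeta-ha_i=(\zeta-h\zeta)+h(\zeta-a_i)\sim X^{\lambda_k}.
\end{equation}
For each $k$ this accounts for $(n_k-1)n_{k+1}\cdots n_{i-1}$ roots of $q_i$,
and the remaining root is $a_i$. After multiplying $q_i$ by a constant we
therefore have
\begin{equation}\label{value}
q_i(\zeta)=X^{\gamma_i}\varepsilon_i,\qquad\varepsilon_i(o)=1 .
\end{equation}

Let $\Delta=\rho\times\R^g_{\ge0}$, with points $(v,w_1,\dots,w_g)$ and lattice
of characters $M\oplus\Z^g$. Since $q_1$ has degree one in $Y$, the map
\[
\iota=(X,q_1,\dots,q_g):B\times\C\longrightarrow Z_\Delta=Z_{\rho,M}\times\C^g
\]
is an embedding of germs. We identify $S$ with its image. A subdivision
$\Sigma$ of $\Delta$ defines a toric modification
$\pi_\Sigma:Z_\Sigma\to Z_\Delta$. Unit factors such as the $\varepsilon_i$
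will be absorbed by the next lemma.

\begin{Lem}\label{units}
Let $V$ be the toric germ of $(\sigma,L)$, and let $l\mapsto\epsilon_l$ be a
homomorphism from $L$ to the units of its local ring. Then
$\chi^l\mapsto\epsilon_l\chi^l$ defines an automorphism of $V$, which lifts to
an automorphism of every toric modification of $V$.
\end{Lem}
\begin{proof}
The assignment is multiplicative on $\sigma^\vee\cap L$, so it defines a map of
germs $V\to V$. It multiplies the monomials spanning the cotangent space by non
zero constants. It is thus surjective on the local ring, and bijective because
this ring is Noetherian. The inverse has the same form, and the same formulas
define the lifts of both maps in each chart.
\end{proof}

\subsection{The partial resolution of the re-embedded germ}

Let $\varphi:M\oplus\Z^g\to M_g$ send $(m,k)$ to $m+\sum k_i\gamma_i$. It is
onto by (\ref{gamma}). Its transpose maps $\rho$ onto the cone
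\[
\sigma_0=\{(v,\la{\gamma_1},\dots,\la{\gamma_g}):v\in\rho\}\subset\Delta .
\]
The map $\varphi$ also embeds in $Z_\Delta$ the toric variety $Z^\Gamma$ of the
semigroup $\Gamma=(\rho^\vee\cap M)+\sum\Z_{\ge0}\gamma_i$.

\begin{The}\label{one}
Let $\Sigma$ be a subdivision of $\Delta$ having $\sigma_0$ as a cone. Then
$\pi_\Sigma$ is a partial embedded resolution of both $S$ and $Z^\Gamma$, and
on their strict transforms it is the normalization map. The strict transform
$S_\Sigma$ of $S$ is a germ at the unit point of the orbit of $\sigma_0$,
isomorphic to the toric germ of $(\rho,M_g)$.
\end{The}
\begin{proof}
A section of $\varphi$ identifies the chart of $\sigma_0$ with
$Z_{\rho,M_g}\times T$, where $T=\Hom(\ker\varphi,\C^*)$. By Theorem \ref{main}
the normalization $S'$ of $S$ is the toric germ of $(\rho,M_g)$. By
(\ref{value}), a character $\chi^l$ of $Z_\Delta$ pulls back on $S'$ to
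$X^{\varphi(l)}$ times a unit with value $1$ at $o$. So $S'\to Z_\Delta$ lifts
to a map $S'\to Z_{\rho,M_g}\times T$ which sends $o$ to $(o,1)$. Its image is
$S_\Sigma$, because $S'\to S$ is proper, and its first component is an
automorphism by Lemma \ref{units}. Hence $S_\Sigma\cong S'$ is the graph of a
holomorphic map $(Z_{\rho,M_g},o)\to T$.

A resolution of $\Sigma$ replaces the chart by $V\times T$, where $V$ is smooth
and $V\to Z_{\rho,M_g}$ is an isomorphism over the smooth locus. The new strict
transform is the graph of the composed map to $T$. It is smooth, transversal to
the orbits $O\times T$, and isomorphic to $S$ over the smooth locus of $S$. The
same argument, with all units equal to $1$, applies to $Z^\Gamma$, whose
normalization is $Z_{\rho,M_g}$.
\end{proof}

\subsection{Comparison of the two resolutions}

We first compute the $q_i$ in the charts of $Z$. The exceptional fibre of $\pi$
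is the disjoint union of the sets $F_j=E_j\setminus\{p_{j+1}\}$, for $j<g$, and
$F_g=E_g$. Near $F_j$ the space $Z$ coincides with $U'_j$.

On $\tilde U_j$ the function $Y-\zeta$ is $X^{\lambda_{j-1}}$ times a non unit.
So $Y-b\sim X^{\lambda_k}$ whenever $\zeta-b\sim X^{\lambda_k}$ with $k<j$.
Counting the factors in (\ref{diff}) gives, on $U_j$,
\begin{equation}\label{low}
q_i\sim X^{\gamma_i}\quad(i<j),\qquad q_j\sim X^{\gamma_j-\lambda_j}(Y-a_j).
\end{equation}
For $i>j$ it gives
$q_i\sim\prod_{h\in G_j/G_i}X^{\gamma_j-\lambda_j}(Y-ha_i)$. With
$t=(Y-a_j)/X^{\lambda_j}$ and $u=(ha_i-a_j)/X^{\lambda_j}$ we have
\[
Y-ha_i=X^{\lambda_j}(t-u)=(Y-a_j)(1-u/t).
\]
The point $(o,u(o))$ lies on the section of $h\zeta$, hence over $p_{j+1}$. At
the points of $F_j$ we obtain, for $i>j$,
\begin{equation}\label{high}
q_i\sim X^{n_j\cdots n_{i-1}\gamma_j}\ \mbox{ in the chart of }\sigma_j^+,
\qquad
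q_i\sim q_j^{\,n_j\cdots n_{i-1}}\ \mbox{ in the chart of }\sigma_j^- .
\end{equation}

These exponents define a map $\xi_j:\tau_{C_j}\to\Delta$,
$(v,r)\mapsto(v,w)$, where $w_j=r+\la{\gamma_j-\lambda_j}$ and
\begin{equation}\label{cones}
w_i=\la{\gamma_i}\quad(i<j),\qquad
w_i=n_j\cdots n_{i-1}\min\{w_j,\la{\gamma_j}\}\quad(i>j).
\end{equation}
It is linear and injective on each $\sigma_j^\pm$. By (\ref{gamma}), the cones
$K_j^\pm=\xi_j(\sigma_j^\pm)$ are defined in $\Delta$ by (\ref{cones}) and
\[
K_j^-:\ n_{j-1}\la{\gamma_{j-1}}\le w_j\le\la{\gamma_j},\qquad\quad
K_j^+:\ w_j\ge\la{\gamma_j}.
\]
Let $K_j=\xi_j(\rho_j)$ be their common face, so that $K_g=\sigma_0$. These
$3g$ cones are distinct, as one sees from their dimensions and from the first
non zero difference $w_i-\la{\gamma_i}$ at a general point.

The comparison is stated in \cite{GP2} for a particular fan. By (\ref{gamma})
we can write uniquely $n_i\gamma_i=\alpha_i+\sum_{k<i}l_{ik}\gamma_k$, with
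$\alpha_i\in M$ and $0\le l_{ik}<n_k$. The {\it suitable subdivision} of
$\Delta$ is the dual Newton diagram of $H_1\cdots H_g$, where
\[
H_i=W_i^{n_i}-X^{\alpha_i}\prod_{k<i}W_k^{l_{ik}}+W_{i+1},
\]
$W_1,\dots,W_g$ are the coordinates of $\C^g$, and $W_{g+1}=0$.

\begin{Lem}
The $K_j^\pm$ are cones of the suitable subdivision.
\end{Lem}
\begin{proof}
Let $P_i,Q_i,R_i$ be the weights at $(v,w)$ of the three terms of $H_i$, the
symbol $R_g$ being omitted. Requiring given terms of each $H_i$ to have minimal
weight defines a cone of the subdivision. Consider the conditions
\[
P_i=Q_i\le R_i\quad(i<j),\qquad P_i=R_i\le Q_i\quad(i\ge j),
\]
and the same conditions with $P_j$ and $Q_j$ exchanged. Put
$\delta_i=\la{\gamma_i}-w_i$, so that
$Q_i-P_i=n_i\delta_i-\sum_{k<i}l_{ik}\delta_k$. The equalities for $i<j$ say
that $\delta_1=\dots=\delta_{j-1}=0$, and then $Q_j=n_j\la{\gamma_j}$. Hence
the equalities, with the inequalities for $i\le j$, define $K_j^-$ in the first
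case and $K_j^+$ in the second.

It remains to check that $P_i\le Q_i$ on these cones for $i>j$. Write
$\delta^+=\max\{\delta,0\}$. By (\ref{gamma}) and (\ref{cones}) we have
$\delta_{k+1}\ge n_k\delta_k^+$ for $k\ge j$. Therefore
\[
\sum_{k<i}l_{ik}\delta_k\le\sum_{k=j}^{i-1}(n_k-1)\delta_k^+
\le\sum_{k=j}^{i-1}(\delta_{k+1}^+-\delta_k^+)\le\delta_i\le n_i\delta_i ,
\]
as required.
\end{proof}

\begin{The}\label{compare}
Let $\Sigma$ be the suitable subdivision or, more generally, any subdivision of
$\Delta$ having the $K_j^\pm$ as cones. Then $\iota\circ\pi$ lifts to a closed
embedding $\Phi:Z\to Z_\Sigma$, which maps the pair $(Z,S')$ onto the strict
transform of the pair $(\iota(B\times\C),S)$. Thus $\pi$ is the restriction of
$\pi_\Sigma$ to the strict transform of $\iota(B\times\C)$.
\end{The}
\begin{proof}
Take a point of $F_j$ in the chart of $\sigma_j^\pm$. By (\ref{low}) and
(\ref{high}), a character $\chi^l$ of $Z_\Delta$ pulls back near this point to
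a unit times the character with exponent $l\circ\xi_j|_{\sigma_j^\pm}$. Hence
$\iota\circ\pi$ lifts there to the chart of $K_j^\pm$. The local lifts agree on
a dense set, so they define $\Phi$. The set $\Phi(F_j)$ lies in the orbits of
$K_j^-$, $K_j$ and $K_j^+$. The sets $\Phi(F_j)$ are therefore pairwise
disjoint.

By (\ref{gamma}), the exponents in (\ref{low}) give a surjection from
$M\oplus\Z^j$ onto the lattice $M_{j-1}\oplus\Z$ of $U_j$. Choose a section,
and view it with values in $M\oplus\Z^g$. Its transpose is a left inverse of
$\xi_j$. It thus defines a toric morphism $\psi$ from the union of the charts
of $K_j^\pm$ to the union of the charts of $\sigma_j^\pm$. By (\ref{low}),
$\psi\circ\Phi$ multiplies each character by a unit of $U_j$. By Lemma
\ref{units} it coincides near $F_j$ with an automorphism of $U'_j$. Hence
$\Phi$ is injective on $F_j$, and it is a local embedding at each point of
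$F_j$.

It follows that $\Phi$ is an injective local embedding near the compact
exceptional fibre. It is proper because $\iota\circ\pi$ is proper, so it is a
closed embedding. The inverse image of the torus is dense in $Z$ and in $S'$,
so their images are the strict transforms.
\end{proof}

\subsection{An example}

We illustrate Theorem \ref{main} by adding a plane to the surface studied at
the end of \cite{GP2}:
\[
f=Y\big((Y^2-X_1^3)^2-X_1^4X_2Y^2\big).
\]
The roots are $0$ and $\pm b\pm c$, where
$b=X_1^{3/2}(1+\frac14X_1X_2)^{1/2}$ and $c=\frac12X_1^2X_2^{1/2}$. We have
$\lambda_\cR=(\frac32,0)$. The children of $\cR$ are the central leaf $\{0\}$,
the cluster $C=\{b+c,b-c\}$ with $\lambda_C=(2,\frac12)$, and the conjugate
cluster $-C$. We can take $a_\cR=0$ and $a_C=b$. The morphism $\pi$ has two
steps, and $\Theta$ has five maximal cones over $\rho=\R^2_{\ge0}$:
\[
\renewcommand{\arraystretch}{1.25}
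\begin{array}{lll}
\mbox{cone}&\mbox{inequalities}&\mbox{lattice of characters}\\ \hline
\sigma_\cR^-&0\le r\le\frac32v_1&\Z\oplus\Z\oplus\Z\\
\tau_{\{0\}}&r\ge\frac32v_1&\Z\oplus\Z\oplus\Z\\
\sigma_C^-&\frac32v_1\le r\le2v_1+\frac12v_2&\frac12\Z\oplus\Z\oplus\Z\\
\sigma_C^+&r\ge2v_1+\frac12v_2&\frac12\Z\oplus\Z\oplus\Z\\
\tau_{\{b+c\}}&r\ge2v_1+\frac12v_2&\frac12\Z\oplus\frac12\Z\oplus\Z
\end{array}
\]
The strict transform consists of two disjoint smooth surfaces. The cone
$\tau_{\{0\}}$ is not regular, so $Z$ has singular points on the strict
transform of $Y=0$. They lie over the line $X_1=Y=0$, along which the two
components of $S$ meet.

\end{document}
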